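\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Ainf}{\widetilde{\mathbb{A}}^+}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\sw}{\mathrm{Swan}}
\newcommand{\art}{\mathrm{Art}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ndr}{\mathbb{N}_{\mathrm{dR}}}
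\begin{document}

\title{A short proof of the Swan conductor formula for de Rham representations in the imperfect residue field case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a de Rham representation of a complete discrete valuation field of mixed characteristic, whose residue field has a finite $p$-basis. Ohkubo proved that the Swan conductors of $V$ along the Kummer tower stabilize at the differential Swan conductor of $\ndr(V)$. We give a short proof. The main step is the compatibility of Scholl's fields of norms with Abbes--Saito's filtrations, which was proved before by Gr\"obner bases and by perfectoid spaces. We deduce it from the fact that a self-map of a polydisc congruent to the identity is invertible.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$. When the residue field $k_K$ is perfect, Berger (\cite{Ber02}) attached to each de Rham representation $V$ of $G_K$ a $p$-adic differential equation $\ndr(V)$ over the Robba ring. Marmora (\cite{Mar}) showed that its irregularity is the limit of the Swan conductors of $V$ along the cyclotomic tower.

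Now assume only that $[k_K:k_K^p]=p^d<\infty$. The cyclotomic tower is replaced by the Kummer tower $K_n=K(\mu_{p^n},t_1^{p^{-n}},\dots,t_d^{p^{-n}})$, where the $t_j$ lift a $p$-basis. This tower is strictly deeply ramified in the sense of Scholl (\cite{Sch}), and so it has a field of norms. Conductors of representations are defined by the filtrations of Abbes--Saito (\cite{AS}), and irregularity is replaced by Kedlaya's differential Swan conductor $\sw^{\nabla}$ (\cite{Ked07}). The aim of this paper is to reprove the following two theorems of Ohkubo (\cite{Ohk15}), who states the first for representations with finite image.

\begin{thm}[Corollary~\ref{cor:rep}]\label{thm:intro1}
Let $\{K_n\}$ be a strictly deeply ramified tower over $K$ with field of norms $E$, and let $W$ be a $p$-adic representation of $G_K$ with finite local monodromy. For all large $n$, the Artin and Swan conductors of $W|_{K_n}$ are equal to those of $W|_E$.
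\end{thm}

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro2}
Let $\{K_n\}$ be the Kummer tower of \S~\ref{subsec:rings}, and let $V$ be a de Rham representation of $G_K$. For all large $n$,
\[
\sw^{\nabla}(\ndr(V))=\sw(V|_{K_n}).
\]
\end{thm}

To prove Theorem~\ref{thm:intro1}, one has to compare the numbers of connected components of two affinoids, one over $E$ and one over $K_n$, whose equations agree modulo a high power of the uniformizers. Ohkubo puts them in one family, and controls idempotents in the family by a theory of Gr\"obner bases over regular local rings and annuli. This gives the convergence of the conductors; their stationarity then comes from Xiao's Hasse--Arf theorem in mixed characteristic (\cite{Xia12}). Hattori (\cite{Hat}) instead passes to perfectoid covers of the two affinoids and applies Scholze's tilting homeomorphism.

Our idea is to transfer a single section. For a Galois extension, the affinoid is a finite covering of a polydisc, given by equations $f_j(X)=c_jY_j$. The ramification is bounded precisely when this covering has a section, that is, when there are integral power series $g$ with
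\[
f_j(g(Y))=c_jY_j .
\]
Reduce $g$ modulo the high power of the uniformizer, and lift it arbitrarily to the other field. The lift satisfies $f'_j(g'(Y))=c'_jP_j(Y)$, with $P_j\equiv Y_j$ modulo the maximal ideal. The substitution $Y\mapsto P(Y)$ is invertible, so the second covering has a section too. It follows that the two ramification filtrations are equal at a finite level of the tower, and no integrality theorem is needed. Such sections already occur in Abbes--Saito's proof of \cite[Proposition~7.3]{AS}; what we add is their transfer.

For Theorem~\ref{thm:intro2} we also need $\ndr(V)$, which Ohkubo constructs by extending Berger's gluing argument. We use the closed formula $\sum_i\partial_0^i(t^l\D^{\dagger}_{\rig}(V))$ and the accompanying uniqueness property. Both are due to Du (\cite[Theorem~3.6, Proposition~3.8]{Du}), who treats local systems on a torus. Since the formula commutes with extension of scalars, its properties can be read off from Berger's theorem over a field with perfect residue field. Passing to that field is a device familiar from \cite{Mor} and \cite{Ohk13}. The final d\'evissage by Frobenius slopes is Ohkubo's.

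From \cite{Ohk15} we take only the definitions. We quote Scholl's theory, the overconvergence theorem of Andreatta--Brinon, Kedlaya's slope theory, Xiao's comparison of conductors in characteristic $p$, and the results of \cite{Ohk13} on which the definition of $\sw(V)$ rests. All of these are inputs of \cite{Ohk15} as well. We also quote Berger's theorem for perfect residue fields, whose proof is adapted in \cite{Ohk15}.

\section*{Structure of the paper}
In \S~\ref{sec:pre}, we state the results that we quote. In \S~\ref{sec:sections}, which depends only on \S\S~\ref{subsec:AS} and \ref{subsec:scholl}, we prove Theorem~\ref{thm:intro1}. In \S~\ref{sec:diff}, we construct $\ndr(V)$ and prove Theorem~\ref{thm:intro2}.

\section*{Convention}
All complete discrete valuation fields have residue characteristic $p$. For such a field $K$, the symbols $\oo_K$, $\pi_K$, $k_K$, $G_K$ and $I_K$ stand for the integer ring, a uniformizer, the residue field, the absolute Galois group and the inertia group. The valuation $v_K$ is normalized by $v_K(\pi_K)=1$ and extended to an algebraic closure. A $p$-adic representation of $G_K$ has \emph{finite local monodromy} if $I_K$ acts through a finite quotient. Dimensions of representations are always taken over $\Q_p$. We write $\Q_{p^h}$ for the unramified extension of $\Q_p$ of degree $h$.

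\section{Preliminaries}\label{sec:pre}

\subsection{Abbes--Saito's filtrations}\label{subsec:AS}
Let $L/K$ be a finite Galois extension of complete discrete valuation fields, with ramification index $e$. Let $z_0,\dots,z_r$ generate the $\oo_K$-algebra $\oo_L$, with $z_0$ a uniformizer. Let $I$ be the kernel of $\oo_K\langle X_0,\dots,X_r\rangle\to\oo_L$, $X_j\mapsto z_j$, and choose $f_0\in I$ with $f_0\equiv X_0^e\bmod\pi_K$. For $a\in\Q_{>0}$, the Abbes--Saito spaces are the following affinoid subdomains of the closed unit polydisc $\mathbf{U}$ of dimension $r+1$:
\[
as^a=\{x\in\mathbf{U};\ v_K(f(x))\ge a\text{ for all }f\in I\},\qquad
as^a_{\log}=\{x\in as^a;\ v_K(f_0(x))\ge a+1\}.
\]
We let $\bullet$ stand for either no subscript or $\log$.

\begin{thm}[{\cite[\S~3]{AS}}]\label{thm:AS}
There is a decreasing filtration $\{G^a_{K,\bullet}\}_{a\in\Q_{>0}}$ by closed normal subgroups of $G_K$ such that, for all $L/K$ and all choices as above,
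\[
G^a_{K,\bullet}\subset G_L\iff as^a_{\bullet}\text{ has }[L:K]\text{ geometric connected components}.
\]
For a given $L$, these conditions hold when $a$ is large. Moreover, $G^a_{K,\bullet}\subset I_K=G^1_K$.
\end{thm}

For $W$ with finite local monodromy, the conductors $\art^{\AS}(W)$ and $\sw^{\AS}(W)$ are the integrals over $a>0$ of the step functions $\mathrm{codim}\,W^{G^a_K}$ and $\mathrm{codim}\,W^{G^a_{K,\log}}$.

\subsection{Fields of norms}\label{subsec:scholl}
Let $K$ have mixed characteristic, with $[k_K:k_K^p]=p^d$. A tower $K_1\subset K_2\subset\cdots$ of finite extensions of $K$, with union $K_\infty$, is \emph{strictly deeply ramified} if there is a non-unit $\xi\in\oo_{K_\infty}$ dividing $p$ with the following property: for all large $n$, we have $[K_{n+1}:K_n]=p^{d+1}$, and $\Omega^1_{\oo_{K_{n+1}}/\oo_{K_n}}$ surjects onto $(\oo_{K_{n+1}}/\xi)^{d+1}$.

\begin{thm}[{\cite[\S~1.3]{Sch}}]\label{thm:scholl}
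For such a tower, $\varprojlim_{x\mapsto x^p}\oo_{K_n}/\xi$ is the integer ring of a complete discrete valuation field $E$ of characteristic $p$, and $G_E=G_{K_\infty}$ canonically. Let $L/K$ be finite, put $L_n=LK_n$, and let $F/E$ correspond to $LK_\infty/K_\infty$. After replacing $\xi$ by an element of smaller positive valuation, there are compatible surjections
\[
\oo_E\to\oo_{K_n}/\xi,\qquad \oo_F\to\oo_{L_n}/\xi
\]
for all large $n$, and $F/E$ and $L_n/K_n$ have the same ramification index. The integers $m_n=v_{K_n}(\xi)$ tend to infinity.
\end{thm}

\begin{dfn}
Two finite extensions $L/K$ and $L'/K'$ of complete discrete valuation fields are \emph{$m$-close} if there is a ring isomorphism $\oo_L/\pi_K^m\cong\oo_{L'}/\pi_{K'}^m$ that carries $\oo_K/\pi_K^m$ onto $\oo_{K'}/\pi_{K'}^m$.
\end{dfn}

Comparing lengths, we see that the kernels of both surjections in Theorem~\ref{thm:scholl} are generated by $\pi_E^{m_n}$. Hence $F/E$ and $L_n/K_n$ are $m_n$-close for all large $n$.

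\subsection{The Kummer tower and Robba rings}\label{subsec:rings}
In the rest of this section and in \S~\ref{sec:diff}, we work in the setting of \cite[\S~4]{Ohk15}. Thus $K$ is finite over an absolutely unramified complete discrete valuation field $\Kt$ with residue field $k$, and $t_1,\dots,t_d\in\oo_{\Kt}$ lift a $p$-basis of $k$. As in \cite[Assumption~1.9.1]{Ohk15}, the ring $\oo_{\Kt}$ with the coordinates $t_j$ is one of the base rings allowed in \cite{AB}. This is needed only to quote Theorem~\ref{thm:oc}.

Fix compatible roots $\zeta_{p^n}$ and $t_j^{p^{-n}}$ in the completed algebraic closure $\C_p$ of $K$, and put
\[
K_n=K(\zeta_{p^n},t_1^{p^{-n}},\dots,t_d^{p^{-n}}),\qquad H=G_{K_\infty},\qquad\Gamma=G_K/H.
\]
The tower is strictly deeply ramified. Let $E$ be its field of norms, so that $G_E=H$. Let $K^{\pf}$ be the completion of $\bigcup_nK(t_1^{p^{-n}},\dots,t_d^{p^{-n}})$. It is a complete discrete valuation field with perfect residue field, and $H$ is also the absolute Galois group of $K^{\pf}(\mu_{p^\infty})$.

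Let $\Ainf=W(\varprojlim\oo_{\C_p}/p)$, with its Frobenius $\varphi$ and the map $\theta:\Ainf\to\oo_{\C_p}$. Put
\[
T_0=[(\zeta_{p^n})_n],\qquad T_j=[(t_j^{p^{-n}})_n]\quad(1\le j\le d),\qquad\pi=T_0-1,\qquad t=\log T_0.
\]
We write $\B^{\nabla+}_{\dR}$, $\Rt^+$ and $\Rt$ for the rings $\mathbf{B}^+_{\dR}$, $\widetilde{\mathbf{B}}^+_{\rig}$ and $\widetilde{\mathbf{B}}^{\dagger}_{\rig}$ of \cite{Ber02}, which depend only on $\C_p$, and $\B^{\nabla}_{\dR}$ for $\B^{\nabla+}_{\dR}[1/t]$. The ring $\Rt$ is a union of Fr\'echet algebras $\Rt^{\rho}\supset\Rt^+$. On each of them, $\iota_n=\varphi^{-n}:\Rt^{\rho}\to\B^{\nabla+}_{\dR}$ is defined for all large $n$. We have (\cite[\S~4.1]{Ked05})
\begin{equation}\label{eq:inv}
\Rt^{\varphi^h=1}=\Q_{p^h},\qquad\Rt^{\varphi=1/p}=0.
\end{equation}

Let $\oo$ be the image of $\oo_{\Kt}\subset\oo_{\Kt^{\pf}}=W(k^{p^{-\infty}})\to\Ainf$; this map sends $t_j$ to $T_j$. There are inclusions
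\[
\RR_0\subset\RR\subset\RR^{\pf}\subset\Rt
\]
of B\'ezout domains (\cite[\S~2]{Ked05}), and $H$ acts trivially on the first three. Here $\RR_0$ is the Robba ring over $\oo[1/p]$ in the variable $\pi$. The ring $\RR=\B^{\dagger}_{\rig,K}$ is the finite free \'etale $\RR_0$-algebra attached to $E/k((\pi))$; it is itself a Robba ring, with coefficients in the fraction field of a Cohen ring of $k_E$. Finally, $\RR^{\pf}=\B^{\dagger}_{\rig,K^{\pf}}$ is Berger's Robba ring for $K^{\pf}$. We recall two standard facts.

\begin{lem}\label{lem:rings}
\begin{enumerate}
\item We have $\RR[1/t]\cap\Rt=\RR$.
\item If $x\in\Rt[1/t]$ and $\iota_n(x)\in\B^{\nabla+}_{\dR}$ for all large $n$, then $x\in\Rt$.
\end{enumerate}
\end{lem}
\begin{proof}
Newton polygons are the same in $\RR$ and in $\Rt$. Multiplicities of slopes add in products, and a non-zero element is a unit if and only if it has no slopes near $0$ (\cite[\S~2.5]{Ked05}).

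(i) Write an element of the intersection as $x=y/y'$, where $\lambda y+\mu y'=1$ in $\RR$. Then $1/y'=\lambda x+\mu\in\Rt$. So $y'$ has no slopes near $0$, and it is a unit of $\RR$.

(ii) It is enough to show that $t$ divides any $x\in\Rt$ killed by $\theta\circ\iota_n$ for all large $n$. A generator $y$ of the ideal $(x,t)$ is also killed by these maps. The kernel of $\theta\circ\iota_n$ on $\Rt^{\rho}$ is generated by $Q_n=\varphi^n(\pi)/\varphi^{n-1}(\pi)$ (\cite[Proposition~4.8]{Ber02}). The slopes of $t=\pi\prod_{n\ge1}(Q_n/p)$ near $0$ are those of the $Q_n$, with the same multiplicities, and different $n$ give different slopes. Hence $t/y$ has no slopes near $0$, and it is a unit.
\end{proof}

A \emph{$\varphi$-module} is a finite free module with a semi-linear endomorphism $\varphi$ that takes bases to bases. For a $p$-adic representation $V$ of $G_K$, put $\D^{\dagger}_{\rig}(V)=\RR\otimes_{\B^{\dagger}_K}(\B^{\dagger}\otimes V)^H$. Here $\B^{\dagger}\subset\Rt$ is the field of overconvergent elements of \cite{AB}, and $\B_K^\dagger=(\B^\dagger)^H$.

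\begin{thm}[{\cite[Th\'eor\`eme~4.35]{AB}}]\label{thm:oc}
The space $\B^{\dagger}\otimes V$ has an $H$-invariant basis. Thus $D=\D^{\dagger}_{\rig}(V)$ is a $\varphi$-module over $\RR$ with a commuting continuous semi-linear action of $\Gamma$, and $\Rt\otimes_{\RR}D=\Rt\otimes V$.
\end{thm}

The field $\B^{\dagger}$ is contained in its analogue for $K^{\pf}$. So the same basis shows that $\D^{\dagger}_{\rig}(V|_{K^{\pf}})$ is $D^{\pf}:=\RR^{\pf}\otimes_{\RR}D$.

\subsection{Slopes and the differential Swan conductor}\label{subsec:slopes}
The module $\Omega^1_{\RR}$ of continuous differentials has the basis $dT_j/T_j$, $0\le j\le d$, on which $\varphi$ acts by $p$. Let $\partial_j=T_j\,\partial/\partial T_j$ be the dual derivations. A \emph{$(\varphi,\nabla)$-module} over $\RR$ is then a $\varphi$-module with commuting additive operators $\partial_0,\dots,\partial_d$ that satisfy the Leibniz rule and $\partial_j\varphi=p\varphi\partial_j$. Its conductor $\sw^{\nabla}$ (\cite[Definition~2.8.1]{Ked07}) depends only on the underlying module with connection, and is additive in short exact sequences.

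A $\varphi$-module $M$ over $\RR$ or $\Rt$ is \emph{pure of slope} $b/h$ (a reduced fraction) if $\Rt\otimes M$ has a basis on which $\varphi^h=p^b$. It is \emph{\'etale} if it is pure of slope $0$.

\begin{thm}[{\cite[Theorems~6.3.3, 6.4.1]{Ked05}, \cite[Theorem~3.4.6]{Ked07}, \cite[A1.2]{Fon}}]\label{thm:ked}\leavevmode
\begin{enumerate}
\item A $\varphi$-module over $\RR$ or $\Rt$ has a unique increasing filtration whose graded pieces are pure $\varphi$-modules of strictly increasing slopes. For a $(\varphi,\nabla)$-module over $\RR$, this filtration is stable under the connection.
\item The functor $\mathbb{V}(M)=(\Rt\otimes_{\RR}M)^{\varphi=1}$, from \'etale $\varphi$-modules over $\RR$ to $p$-adic representations of $G_E$, is fully faithful.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[\S~3.3]{Ked07}, \cite[Theorem~4.4.1]{Xia10}}]\label{thm:xiao}
Let $W$ be a $p$-adic representation of $G_E$ with finite local monodromy. There is an \'etale $(\varphi,\nabla)$-module $M_W$ over $\RR$ such that $\mathbb{V}(M_W)\cong W$ and $\sw^{\nabla}(M_W)=\sw^{\AS}(W)$.
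\end{thm}

\subsection{De Rham representations and their Swan conductors}\label{subsec:dR}
The de Rham period ring of $K$ is $\B_{\dR}=\B^+_{\dR}[1/t]$, where $\B^+_{\dR}=\B^{\nabla+}_{\dR}[[u_1,\dots,u_d]]$ and $u_j=t_j-T_j$. Let $V$ be a de Rham representation of $G_K$, so that a $K$-basis of $\D_{\dR}(V)=(\B_{\dR}\otimes V)^{G_K}$ is a $\B_{\dR}$-basis of $\B_{\dR}\otimes V$. We call $V$ \emph{effective} if $\D_{\dR}(V)\subset\B^+_{\dR}\otimes V$. The Tate twist $V(-c)$ is effective for large $c$. Assume that $V$ is effective, and put
\[
\Lambda=(\B^+_{\dR}\otimes_K\D_{\dR}(V))\cap(\B^{\nabla+}_{\dR}\otimes V).
\]

\begin{lem}[{cf.\ \cite[\S~5]{Ohk13}}]\label{lem:lambda}
The representation $V|_{K^{\pf}}$ is de Rham, and $\Lambda=\B^{\nabla+}_{\dR}\otimes_{K^{\pf}}\D_{\dR}(V|_{K^{\pf}})$.
\end{lem}
\begin{proof}
The operators $\partial/\partial u_j$ commute with $G_K$, so they preserve the $(u_1,\dots,u_d)$-adically complete module $\mathcal{D}=\B^+_{\dR}\otimes_K\D_{\dR}(V)$. By Taylor's formula, evaluation at $u=0$ is the operator $\sum_{m\in\Z_{\ge0}^d}(-u)^m(\partial/\partial u)^m/m!$. It therefore maps $\mathcal{D}$ onto $\Lambda$. Evaluation commutes with $G_{K^{\pf}}$, which fixes the $u_j$. Hence it takes a basis of $\D_{\dR}(V)$ to a $G_{K^{\pf}}$-invariant basis of $\B^{\nabla}_{\dR}\otimes V$ that spans $\Lambda$.
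\end{proof}

Let $\chi$ be the cyclotomic character. Berger's operator on $D^{\pf}$ is $\nabla_0=\lim_{\gamma\to1}(\gamma-1)/\log\chi(\gamma)$, where $\gamma\in G_{K^{\pf}}/H$. By Lemma~\ref{lem:lambda}, his theorem for $V|_{K^{\pf}}$ reads as follows.

\begin{thm}[{\cite[\S~5]{Ber02}; see also \cite[\S\S~II, III]{Ber08}}]\label{thm:berger}
There are an integer $l\ge0$ and a finite free $\RR^{\pf}$-module $N^{\pf}$, with $t^lD^{\pf}\subset N^{\pf}\subset D^{\pf}$, that is stable under $t^{-1}\nabla_0$. Any basis of $N^{\pf}$ is mapped by $\iota_n$ to a basis of $\Lambda$ for all large $n$.
\end{thm}

The Swan conductor of $V$ is defined in terms of the module
\[
N^+=\{x\in\Rt^+\otimes V;\ \varphi^{-n}(x)\in\Lambda\text{ for all }n\in\Z\}.
\]
Clearly $\varphi$ is bijective on $N^+$, and $N^+[1/t]=\Rt^+[1/t]\otimes V$.

\begin{thm}[{\cite[Propositions~5.3, 6.2, and Step~1 of the proof of the Main Theorem]{Ohk13}}]\label{thm:plus}\leavevmode
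\begin{enumerate}
\item The $\Rt^+$-module $N^+$ is free, and any basis of it is a basis of $\Lambda$.
\item The module $N^+$ has a canonical $(\varphi,G_K)$-stable increasing filtration with graded pieces $\Rt^+\otimes_{\Q_{p^{h_i}}}\mathcal{V}_i$. Here $\mathcal{V}_i$ is a finite dimensional $\Q_{p^{h_i}}$-vector space with commuting semi-linear actions of $G_K$ and $\varphi$, on which $\varphi^{h_i}=p^{b_i}$. The reduced fractions $b_i/h_i$ are strictly increasing, and each $\mathcal{V}_i$ has finite local monodromy.
\end{enumerate}
\end{thm}

\begin{dfn}[{\cite[Definition~4.6.2]{Ohk15}}]
For effective $V$, put $\sw(V)=\sum_ih_i^{-1}\sw^{\AS}(\mathcal{V}_i)$. The factor $h_i^{-1}$ appears because we count dimensions over $\Q_p$. In general, put $\sw(V)=\sw(V(-c))$ for large $c$; twisting shifts the slopes by an integer and does not change the representations $\mathcal{V}_i$.
\end{dfn}

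Since $\D_{\dR}(V|_{K_n})=K_n\otimes_K\D_{\dR}(V)$, restriction to $K_n$ changes neither $\Lambda$ nor $N^+$. Hence
\begin{equation}\label{eq:swan}
\sw(V|_{K_n})=\sum_ih_i^{-1}\sw^{\AS}(\mathcal{V}_i|_{K_n}).
\end{equation}

\section{Sections of Abbes--Saito spaces}\label{sec:sections}
In \S\S~\ref{subsec:criterion} and \ref{subsec:transfer}, the field $K$ may have any characteristic, and $L/K$ is a finite Galois extension with ramification index $e$. We write $X=(X_0,\dots,X_r)$ and $Y=(Y_0,\dots,Y_r)$.

\subsection{A criterion for bounded ramification}\label{subsec:criterion}
We begin with the usual description of $\oo_L$ as a complete intersection (cf.\ \cite[Lemma~7.1]{AS}, \cite[Construction~3.3.5]{Xia10}).

\begin{dfn}
A \emph{presentation} of $L/K$ consists of $z=(z_0,\dots,z_r)\in\oo_L^{r+1}$, with $z_0$ a uniformizer, and polynomials $f_0,\dots,f_r\in\oo_K[X]$ vanishing at $z$, such that $f_0\equiv X_0^e\bmod\pi_K$ and $X\mapsto z$ induces an isomorphism
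\begin{equation}\label{eq:pres}
k_K[X]/(f_0,\dots,f_r)\to\oo_L/\pi_K.
\end{equation}
\end{dfn}

\begin{lem}\label{lem:pres}
Presentations exist. For any presentation, $\oo_K\langle X\rangle/(f_0,\dots,f_r)=\oo_L$.
\end{lem}
\begin{proof}
Take a uniformizer $z_0$, and elements $z_1,\dots,z_r$ whose residues generate $k_L$ over $k_K$. Then $\oo_L=\oo_K[z]$ by Nakayama's lemma. The kernel of $k_K[X_1,\dots,X_r]\to k_L$ is generated by the $r$ successive minimal polynomials; lift them to $q_1,\dots,q_r$ over $\oo_K$. Choose $\delta_0,\dots,\delta_r\in\oo_K[X]$ such that
\[
f_0=X_0^e-\pi_K\delta_0,\qquad f_j=q_j-X_0\delta_j\quad(1\le j\le r)
\]
vanish at $z$. In the source of (\ref{eq:pres}) we have $X_0^e=0$, and the quotient by $X_0$ is $k_L$. So its dimension is at most $e[k_L:k_K]=[L:K]$, and the surjection (\ref{eq:pres}) is bijective.

For any presentation, the complete $\oo_K$-module $\oo_K\langle X\rangle/(f_0,\dots,f_r)$ is generated by $[L:K]$ elements and surjects onto $\oo_L$. This proves the second assertion.
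\end{proof}

Given a presentation, we therefore have $as^a_\bullet=\{x\in\mathbf{U};\ v_K(f_j(x))\ge a_j\text{ for all }j\}$, where
\begin{equation}\label{eq:aj}
(a_0,\dots,a_r)=\begin{cases}(a,a,\dots,a)&\text{in the non-log case},\\(a+1,a,\dots,a)&\text{in the log case}.\end{cases}
\end{equation}

\begin{prop}\label{prop:section}
Let $(z,f)$ be a presentation of $L/K$. Let $M/L$ be a finite extension containing elements $c_j$ with $v_K(c_j)=a_j$. Then $G^a_{K,\bullet}\subset G_L$ if and only if there is $g\in\oo_M\langle Y\rangle^{r+1}$ such that
\begin{equation}\label{eq:section}
f_j(g(Y))=c_jY_j\qquad(0\le j\le r).
\end{equation}
\end{prop}
\begin{proof}
The base change $\mathcal{X}$ of $as^a_\bullet$ to $M$ is the generic fiber of
\[
B=\oo_M\langle X,Y\rangle/(f_j(X)-c_jY_j;\ 0\le j\le r).
\]
Solutions of (\ref{eq:section}) are the same as sections of the map $\Phi:\mathcal{X}\to\mathbf{U}_M$ given by $Y$.

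Modulo $\pi_M$, the equations of $B$ become $f_0,\dots,f_r$. By (\ref{eq:pres}), they form a regular sequence in $k_M[X,Y]$, and the quotient is free of rank $[L:K]$ over $k_M[Y]$. Hence $B$ is $\oo_M$-flat and, being complete, it is free of rank $[L:K]$ over $\oo_M\langle Y\rangle$. Thus $\Phi$ is finite flat. Its fiber over the origin is $\mathrm{Sp}(L\otimes_KM)$, which consists of the reduced $M$-rational points $\sigma(z)$ for $\sigma\in\mathrm{Gal}(L/K)$.

Each connected component of $\mathcal{X}$ is finite flat over $\mathbf{U}_M$, and its degree is the number of points $\sigma(z)$ on it. In particular it has a rational point, so it is geometrically connected. Since $as^a_\bullet$ is defined over $K$ and $G_K$ permutes the $\sigma(z)$ transitively, all components have the same degree. Hence there are $[L:K]$ components if and only if one of them has degree $1$.

A component of degree $1$ gives a section of $\Phi$. Conversely, the image of a section is an irreducible closed analytic subset of dimension $r+1$. As $\mathcal{X}$ is smooth of dimension $r+1$, this image is a connected component, and it has degree $1$. We conclude by Theorem~\ref{thm:AS}.
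\end{proof}

\subsection{Transfer of sections}\label{subsec:transfer}

\begin{thm}\label{thm:close}
Let $L/K$ and $L'/K'$ be $m$-close finite Galois extensions, with $m\ge2$. Assume that $a<m$ in the non-log case, and that $a<m-1$ in the log case. Then
\[
G^a_{K,\bullet}\subset G_L\iff G^a_{K',\bullet}\subset G_{L'}.
\]
\end{thm}
\begin{proof}
Let $\psi:\oo_L/\pi_K^m\to\oo_{L'}/\pi_{K'}^m$ be the given isomorphism. It induces compatible isomorphisms $k_K\cong k_{K'}$ and $\oo_L/\pi_K\cong\oo_{L'}/\pi_{K'}$. In particular, $L'/K'$ has ramification index $e$.

Take a presentation $(z,f)$ of $L/K$, and lift $\psi(z)$ and $\psi(f)$ to $z'$ and $f'$. Then $z'_0$ is a uniformizer because $m\ge2$, and $\oo_{L'}=\oo_{K'}[z']$ by Nakayama's lemma. Since $f'_j(z')\in\pi_{K'}^m\oo_{K'}[z']$, we may modify the lift $f'_j$ so that $f'_j(z')=0$. The remaining conditions on a presentation are conditions modulo $\pi_{K'}$. So $(z',f')$ is a presentation of $L'/K'$.

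Choose an integer $q>0$ with $qa\in\Z$. Put $M=L(\varpi)$ and $M'=L'(\varpi')$, where $\varpi^q=z_0$ and $(\varpi')^q=z'_0$. These equations are Eisenstein, so $\psi$ extends to an isomorphism $\oo_M/\pi_K^m\cong\oo_{M'}/\pi_{K'}^m$ sending $\varpi$ to $\varpi'$. Put $c_j=\varpi^{qea_j}$ and $c'_j=(\varpi')^{qea_j}$, with $a_j$ as in (\ref{eq:aj}).

Suppose that $G^a_{K,\bullet}\subset G_L$. Let $g$ be a solution of (\ref{eq:section}), and let $g'\in\oo_{M'}\langle Y\rangle^{r+1}$ be any lift of $\psi(g)$. Then $f'_j(g')\equiv c'_jY_j\bmod\pi_{K'}^m$. As $v_{K'}(c'_j)=a_j<m$, we can write
\[
f'_j(g')=c'_jP_j,\qquad P_j\in Y_j+\varpi'\oo_{M'}\langle Y\rangle.
\]
The $\oo_{M'}$-algebra endomorphism $\alpha:Y_j\mapsto P_j$ of $\oo_{M'}\langle Y\rangle$ is the identity modulo $\varpi'$, so it is an automorphism. Applying $\alpha^{-1}$ gives
\[
f'_j(\alpha^{-1}(g'))=c'_jY_j.
\]
By Proposition~\ref{prop:section}, $G^a_{K',\bullet}\subset G_{L'}$. The converse holds by symmetry.
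\end{proof}

\begin{rem}
Statements of this type go back to Deligne (\cite{Del}) for perfect residue fields, and were taken up by Hiranouchi--Taguchi (\cite{HT}) in general. Hattori (\cite[Theorem~1.1]{Hat}) proves one under the hypothesis that $p=0$ in $\oo_K/\pi_K^m$, for $a\le m$ (resp.\ $a\le m-2$) and for extensions that need not be Galois. Our contribution is the proof above.
\end{rem}

\subsection{Application to fields of norms}\label{subsec:norms}
Let $\{K_n\}$ be any strictly deeply ramified tower over $K$, with field of norms $E$.

\begin{thm}\label{thm:norms}
Let $L/K$ be a finite Galois extension. There is an $n_0$ such that $G^a_{K_n,\bullet}$ and $G^a_{E,\bullet}$ have the same image in $\mathrm{Gal}(L/K)$ for all $n\ge n_0$ and all $a\in\Q_{>0}$.
\end{thm}
\begin{proof}
Let $G$ be the image of $G_E=G_{K_\infty}$ in $\mathrm{Gal}(L/K)$. It is also the image of $G_{K_n}$ for large $n$. Choose $A$ such that $G^A_{E,\bullet}$ has trivial image. For a normal subgroup $\Delta$ of $G$, the inverse images of $\Delta$ in $G_{K_n}$ and $G_E$ define Galois extensions $L^{\Delta}K_n/K_n$ and $F_\Delta/E$. Apply Theorem~\ref{thm:scholl} to the finitely many fields $L^\Delta$. We obtain an $n_0$ such that, for all $n\ge n_0$ and all $\Delta$, these two extensions are $m$-close for some integer $m>A+1$.

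Let $n\ge n_0$ and $a\le A$. The images of $G^a_{K_n,\bullet}$ and $G^a_{E,\bullet}$ are normal in $G$. By Theorem~\ref{thm:close}, they are contained in the same normal subgroups $\Delta$, so they are equal. For $a=A$ they are both trivial, and hence they are both trivial for all $a\ge A$.
\end{proof}

\begin{cor}\label{cor:rep}
Let $W$ be a $p$-adic representation of $G_K$ with finite local monodromy. Then $W|_E$ has finite local monodromy, and for all large $n$,
\[
\art^{\AS}(W|_{K_n})=\art^{\AS}(W|_E),\qquad\sw^{\AS}(W|_{K_n})=\sw^{\AS}(W|_E).
\]
\end{cor}
\begin{proof}
Theorem~\ref{thm:norms}, for $a=1$ and all unramified $L/K$, shows that $I_E\subset I_K$. This gives the first assertion. Choose a finite Galois extension $L/K$ such that $I_K\cap G_L$ acts trivially on $W$. For a subgroup $J$ of $I_K$, the space $W^J$ depends only on the image of $J$ in $\mathrm{Gal}(L/K)$. Hence $G^a_{K_n,\bullet}$ and $G^a_{E,\bullet}$ have the same invariants in $W$, for all $n\ge n_0$ and all $a$.
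\end{proof}

\section{The differential module of a de Rham representation}\label{sec:diff}
We return to the setting of \S~\ref{subsec:rings}. Let $V$ be a de Rham representation of $G_K$, and put $D=\D^{\dagger}_{\rig}(V)$.

\subsection{Differential action of $\Gamma$}\label{subsec:Lie}
The connection comes from the Lie algebra of $\Gamma$, as in \cite[\S~5.1]{Ber02} and \cite[\S~4.4]{Ohk15}. The group $\Gamma$ is open in $\Z_p^\times\ltimes\Z_p^d$. For small $s\in\Z_p$, let $\gamma_j(s)\in\Gamma$ be the element that fixes $T_i$ for $i\ne j$ and satisfies
\[
\gamma_0(s)T_0=T_0^{\exp(s)},\qquad\gamma_j(s)T_j=T_0^sT_j\quad(1\le j\le d).
\]

\begin{lem}\label{lem:Lie}
The limits $\nabla_j=\lim_{s\to0}(\gamma_j(s)-1)/s$ exist on $D$. The operators $\partial_j:=t^{-1}\nabla_j$ on $D[1/t]$ commute with each other, satisfy the Leibniz rule with respect to the derivations $\partial_j$ of $\RR$, and satisfy $\partial_j\varphi=p\varphi\partial_j$.
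\end{lem}
\begin{proof}
We first consider $\RR_0$. The element $\gamma_0(s)$ fixes $\oo$ and moves $\pi$ by $T_0^{\exp(s)}-T_0$. Now let $j\ge1$, so that $\gamma_j(s)$ fixes $\pi$. The ring $\oo$ is $p$-adically formally \'etale over $\Z[T_1,\dots,T_d]$. Hence there is a unique ring homomorphism
\[
\tau:\oo\to\oo[[Z]],\qquad\tau(c)=c+\partial_j(c)Z+\cdots,
\]
that sends $T_j$ to $T_j(1+Z)$ and fixes the other $T_i$. For the same reason, $\gamma_j(s)|_{\oo}$ is obtained from $\tau$ by putting $Z=T_0^s-1$: the two maps $\oo\to\Ainf$ agree on the $T_i$ and modulo $\ker\theta$.

On any closed annulus in $0<|\pi|<1$, we have $T_0^s-1=st+O(s^2)$. The above formulas therefore show that, on the ring of functions on this annulus, $\gamma_j(s)\to1$ in operator norm and $\nabla_j=t\partial_j$, for $0\le j\le d$.

As an $\RR_0$-module, $D$ comes from a finite free module with continuous $\Gamma$-action on some annulus $\rho\le|\pi|<1$. On each closed subannulus, the matrix of $\gamma_j(s)$ tends to $1$. So $\gamma_j(s)\to1$ in operator norm on the Banach space of sections. Hence $\gamma_j(s)=\exp(s\nabla_j)$ there for small $s$, with $\nabla_j=s^{-1}\log\gamma_j(s)$. This proves that the limits exist.

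The Leibniz rule for $\nabla_j$ follows from semi-linearity. Taking $V=\Q_p$, we see that $\nabla_j$ is a derivation of $\RR$. It equals $t\partial_j$ because $\RR$ is \'etale over $\RR_0$. For $i,j\ge1$, the elements $\gamma_i(s)$ and $\gamma_j(s')$ commute, and $\gamma_0(s)\gamma_j(s')\gamma_0(s)^{-1}=\gamma_j(\exp(s)s')$. Differentiating gives $[\nabla_i,\nabla_j]=0$ and $[\nabla_0,\nabla_j]=\nabla_j$. Since $\nabla_0t=t$ and $\nabla_jt=0$, the operators $\partial_0,\dots,\partial_d$ commute. The last assertion holds because $\Gamma$ commutes with $\varphi$ and $\varphi(t)=pt$.
\end{proof}

\subsection{Construction of $\ndr$}\label{subsec:ndr}
A \emph{lattice} is a finitely generated $\RR$-submodule $N$ of $D[1/t]$ with $N[1/t]=D[1/t]$. Lattices are free, since $\RR$ is a B\'ezout domain.

\begin{prop}[{cf.\ \cite[Theorem~3.6, Proposition~3.8]{Du}}]\label{prop:ndr}
There is a unique $\partial_0$-stable lattice $N$, and it is a $(\varphi,\nabla)$-module. If $V$ is effective, then $\RR^{\pf}\otimes_{\RR}N=N^{\pf}$.
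\end{prop}
\begin{proof}
Identifying $\Q_p(-c)$ with $\Q_pt^{-c}$ gives an isomorphism $\D^{\dagger}_{\rig}(V(-c))[1/t]\cong D[1/t]$. It commutes with $\Gamma$, hence with the $\partial_j$, and it commutes with $\varphi$ up to a power of $p$. So we may assume that $V$ is effective. Since $\gamma_0(s)\in G_{K^{\pf}}/H$, Berger's operator $t^{-1}\nabla_0$ extends $\partial_0$ to $D^{\pf}[1/t]$.

We have $[\partial_0,t]=1$. Taking the commutator of $\partial_0$ with $t^m$ repeatedly, $m$ times, gives
\[
m!=\sum_{i=0}^m(-1)^{m-i}\binom{m}{i}\partial_0^i\,t^m\,\partial_0^{m-i}.
\]
Hence every $\partial_0$-stable $\Q$-subspace $A$ of $D^{\pf}[1/t]$ satisfies
\begin{equation}\label{eq:weyl}
A\subset\sum_{i=0}^m\partial_0^i(t^mA)\qquad\text{for all }m\ge0.
\end{equation}
In particular, if $A$ and $A'$ are $\partial_0$-stable and $t^mA\subset A'$, then $A\subset A'$. This proves uniqueness.

Take $l$ as in Theorem~\ref{thm:berger}. Since $t^lD^{\pf}\subset N^{\pf}\subset D^{\pf}$ and $N^{\pf}$ is $\partial_0$-stable, (\ref{eq:weyl}) gives $N^{\pf}=\sum_{i=0}^l\partial_0^i(t^lD^{\pf})$. Put
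\[
N=\sum_{i=0}^l\partial_0^i(t^lD).
\]
Let $\{x_\nu\}$ be a basis of $D$. By the Leibniz rule, $N$ and $N^{\pf}$ are the spans of the same elements $\partial_0^i(t^lx_\nu)$, $0\le i\le l$, over $\RR$ and over $\RR^{\pf}$ respectively. So $N$ is a lattice, and any basis of $N$ is a basis of $N^{\pf}$. By Lemma~\ref{lem:rings}~(i), $N=D[1/t]\cap N^{\pf}$, which is $\partial_0$-stable.

The subspace $\partial_jN$ is $\partial_0$-stable, and $t^m\partial_jN\subset N$ for large $m$. Hence $\partial_jN\subset N$. Finally, the $\RR$-span of $\varphi(N)$ is a $\partial_0$-stable lattice, so it equals $N$.
\end{proof}

\begin{dfn}
We denote the $(\varphi,\nabla)$-module of Proposition~\ref{prop:ndr} by $\ndr(V)$.
\end{dfn}

The module of this name in \cite[\S~4.4]{Ohk15} is a lattice with the connection given by the operators $t^{-1}\nabla_j$. By uniqueness, it is the same object.

\subsection{Conductors of pure modules}\label{subsec:pure}

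\begin{lem}\label{lem:pure}
Let $M$ be a $(\varphi,\nabla)$-module over $\RR$, pure of slope $b/h$. Assume that the representation $W=(\Rt\otimes_{\RR}M)^{\varphi^h=p^b}$ of $G_E$ has finite local monodromy. Then $\sw^{\nabla}(M)=h^{-1}\sw^{\AS}(W)$.
\end{lem}
\begin{proof}
Give $M'=M^{\oplus h}$ the direct sum connection and the Frobenius
\[
(x_1,\dots,x_h)\mapsto(p^{-b}\varphi x_h,\varphi x_1,\dots,\varphi x_{h-1}).
\]
Then $M'$ is an \'etale $(\varphi,\nabla)$-module, and the first coordinate identifies $\mathbb{V}(M')$ with $W$. By Theorem~\ref{thm:ked}~(ii), we may identify $M'$ with $M_W$ as a $\varphi$-module.

The difference $\delta$ of the operators $\partial_j$ of $M'$ and $M_W$ is $\RR$-linear, and $\delta\varphi=p\varphi\delta$. In a $\varphi$-invariant basis of $\Rt\otimes M'$, the entries $x$ of its matrix satisfy $x=p\varphi(x)$. They vanish by (\ref{eq:inv}). So the two connections agree, and Theorem~\ref{thm:xiao} gives $h\,\sw^{\nabla}(M)=\sw^{\nabla}(M_W)=\sw^{\AS}(W)$.
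\end{proof}

\subsection{Main Theorem}\label{subsec:main}

\begin{thm}[{\cite[Theorem~4.7.1]{Ohk15}}]\label{thm:main}
For every de Rham representation $V$ of $G_K$, the sequence $\{\sw(V|_{K_n})\}_{n>0}$ is eventually constant, and
\[
\sw^{\nabla}(\ndr(V))=\lim_{n\to\infty}\sw(V|_{K_n}).
\]
\end{thm}
\begin{proof}
Neither side changes under Tate twists, so we assume that $V$ is effective. Put $N=\ndr(V)$.

A basis of $N$ and a basis of $N^+$ are both bases of $\Rt[1/t]\otimes V$. For large $n$, the map $\iota_n$ takes each of them to a basis of $\Lambda$. For $N$, this follows from Proposition~\ref{prop:ndr} and Theorem~\ref{thm:berger}. For $N^+$, it follows from Theorem~\ref{thm:plus}~(i), because $\varphi$ is bijective on $N^+$. Applying Lemma~\ref{lem:rings}~(ii) to the entries of the transition matrix and of its inverse, we obtain
\[
\Rt\otimes_{\RR}N=\Rt\otimes_{\Rt^+}N^+\qquad\text{inside }\Rt\otimes V.
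\]
The slope filtration of $N$ and the filtration of $N^+$ both induce the unique slope filtration of this $\varphi$-module. Hence there are $(\varphi,H)$-equivariant isomorphisms
\[
\Rt\otimes_{\RR}\gr^iN\cong\Rt\otimes_{\Q_{p^{h_i}}}\mathcal{V}_i.
\]
By (\ref{eq:inv}), the subspace on which $\varphi^{h_i}=p^{b_i}$ is $\mathcal{V}_i|_E$. It has finite local monodromy by Corollary~\ref{cor:rep}. For all large $n$, we now have
\begin{align*}
\sw^{\nabla}(N)&=\sum_i\sw^{\nabla}(\gr^iN)&&\text{by additivity}\\
&=\sum_ih_i^{-1}\sw^{\AS}(\mathcal{V}_i|_E)&&\text{by Lemma~\ref{lem:pure}}\\
&=\sum_ih_i^{-1}\sw^{\AS}(\mathcal{V}_i|_{K_n})&&\text{by Corollary~\ref{cor:rep}}\\
&=\sw(V|_{K_n})&&\text{by (\ref{eq:swan}).}\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{Ohk15}
\bibitem[AS02]{AS}
A.~Abbes, T.~Saito, Ramification of local fields with imperfect residue fields, Amer. J. Math. 124 (2002), 879--920.
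\bibitem[AB08]{AB}
F.~Andreatta, O.~Brinon, Surconvergence des repr\'esentations $p$-adiques: le cas relatif, Ast\'erisque 319 (2008), 39--116.
\bibitem[Ber02]{Ber02}
L.~Berger, Repr\'esentations $p$-adiques et \'equations diff\'erentielles, Invent. Math. 148 (2002), 219--284.
\bibitem[Ber08]{Ber08}
L.~Berger, \'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es, Ast\'erisque 319 (2008), 13--38.
\bibitem[Del84]{Del}
P.~Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.
\bibitem[Du26]{Du}
H.~Du, $p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy, arXiv:2612.02411.
\bibitem[Fon90]{Fon}
J.-M.~Fontaine, Repr\'esentations $p$-adiques des corps locaux I, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 249--309.
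\bibitem[Hat14]{Hat}
S.~Hattori, Ramification theory and perfectoid spaces, Compos. Math. 150 (2014), 798--834.
\bibitem[HT]{HT}
T.~Hiranouchi, Y.~Taguchi, Extensions of truncated discrete valuation rings, Pure Appl. Math. Q. 4 (2008), 1205--1214; part II, arXiv:1002.4694.
\bibitem[Ked05]{Ked05}
K.~Kedlaya, Slope filtrations revisited, Doc. Math. 10 (2005), 447--525.
\bibitem[Ked07]{Ked07}
K.~Kedlaya, Swan conductors for $p$-adic differential modules, I: A local construction, Algebra Number Theory 1 (2007), 269--300.
\bibitem[Mar04]{Mar}
A.~Marmora, Irr\'egularit\'e et conducteur de Swan $p$-adiques, Doc. Math. 9 (2004), 413--433.
\bibitem[Mor]{Mor}
K.~Morita, Crystalline and semi-stable representations in the imperfect residue field case, arXiv:1105.0846.
\bibitem[Ohk13]{Ohk13}
S.~Ohkubo, The $p$-adic monodromy theorem in the imperfect residue field case, Algebra Number Theory 7 (2013), 1977--2037.
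\bibitem[Ohk15]{Ohk15}
S.~Ohkubo, On differential modules associated to de Rham representations in the imperfect residue field case, Algebra Number Theory 9 (2015), no.~8; arXiv:1307.8110.
\bibitem[Sch06]{Sch}
A.~Scholl, Higher fields of norms and $(\varphi,\Gamma)$-modules, Doc. Math., Extra Vol. (2006), 685--709.
\bibitem[Xia10]{Xia10}
L.~Xiao, On ramification filtrations and $p$-adic differential modules, I: the equal characteristic case, Algebra Number Theory 4 (2010), 969--1027.
\bibitem[Xia12]{Xia12}
L.~Xiao, On ramification filtrations and $p$-adic differential equations, II: mixed characteristic case, Compos. Math. 148 (2012), 415--463.
\end{thebibliography}
\end{document}
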